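# Stochastic resetting of active Brownian particles with Lorentz force at arbitrary persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged active Brownian particle under resetting in an inhomogeneous magnetic field has so far been described by a gradient expansion, solved for one field profile. That theory predicts accumulation away from the resetting line below a threshold rate, and a slower search than that of a passive particle. Here we treat the full Fokker–Planck equation for general profiles. We give the stationary density of an athermal particle at all positions, with an explicit error bound that is quadratic in the field gradient. We then derive the exact large-distance forms of the density and of the mean first-passage time, with no small parameter. They hold for every monotone field and, under a regularity condition, in the presence of thermal noise. At a magnetic wall the accumulation threshold is a Mathieu characteristic value and is independent of the thermal noise. The known law for the ratio of active to passive search times holds for exactly one value of the passive diffusivity. For the value used previously the ordering reverses, and the active particle finds a sufficiently distant target first.

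## 1 Introduction

An active Brownian particle (ABP) swims at a fixed speed along a direction that diffuses. Its position alone is not a Markov process, so most analytical treatments eliminate the orientation by assuming a short persistence length. The long excursions that control distribution tails and search times are where this assumption is least reliable. For a free ABP they are governed by an eigenvalue of the Mathieu equation [1,2].

The Lorentz force both slows an overdamped ABP and rotates its velocity away from its orientation. In an inhomogeneous field this produces density variations that a passive system does not show [3]. The available theories for such fields are approximate. They rely on a gradient expansion [3] or, for active Ornstein–Uhlenbeck particles, on an effective Fokker–Planck equation [4].

Stochastic resetting gives a diffusing particle a stationary state and a finite mean first-passage time (MFPT) [5]. For an ABP without a field, the stationary state has been obtained for slow and fast resetting [6], and the MFPT has been expanded at small Péclet number [7]. Abdoli and Sharma [8] combined resetting with the Lorentz force. They solved the gradient expansion for the dimensionless field $\kappa(x)=\sqrt{e^{\lambda|x|}-1}$ and found a non-monotonic density below a threshold rate. They also found that an active particle is slower than a passive one from every starting point $x_0$, by a factor that grows as $e^{\lambda x_0/4}$.

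In this work we remove both the gradient expansion and the special choice of field. Our first result bounds the distance between the true trajectories and those of a field-free ABP in a stretched coordinate. It extends the predictions of Ref. [8] to general profiles with a controlled error. Our second result is the exact large-distance solution at any persistence. It gives an exact accumulation threshold and corrects the $e^{\lambda x_0/4}$ law.

Section 2 sets up the model, and Sec. 3 collects what we need from the uniform field. Section 4 states the two results and applies them to the density. Section 5 treats the MFPT, and Sec. 6 concludes. The two main proofs are in Appendices A and B.

## 2 Model and theory

We use the overdamped model of Ref. [8]. The particle has speed $v_0$, orientation angle $\theta$, translational diffusivity $D_t\ge0$ and rotational diffusivity $D_r>0$. At least one of $v_0$ and $D_t$ is nonzero. The field points along $z$ and depends on $x$. Its strength $\kappa(x)$ is the charge times the field divided by the friction coefficient. At rate $\mu>0$ the particle is returned to $x=0$ and keeps its orientation.

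We introduce the Hall angle $\phi=\arctan\kappa$ and write $c=\cos\phi=(1+\kappa^2)^{-1/2}$. After integration over $y$, the Fokker–Planck equation is

$$
\partial_tP=\partial_x\!\left[D_tc^2\partial_xP-v_0c\cos(\theta-\phi)P\right]+D_r\partial_\theta^2P-\mu P+\mu\delta(x)\!\int\! P\,dx' . \tag{1}
$$

We take $\kappa$ to be continuous, and smooth away from $x=0$. Define

$$
s(x)=\int_0^x\!\sqrt{1+\kappa^2}\,dx',\qquad k=\frac{d\phi}{ds}=\frac{\kappa'}{(1+\kappa^2)^{3/2}},\qquad b=-\frac{dc}{dx}=\kappa k . \tag{2}
$$

The coordinate $s$ is the one that makes heterogeneous Stratonovich diffusion solvable under resetting [9]. We allow the field to diverge at a finite $x_*$, provided that $s\to\infty$ there. Otherwise $x_*=\infty$. Between resets, the backward operator is

$$
L=D_t\partial_s^2+\left[v_0\cos(\theta-\phi)-D_tb\right]\partial_s+D_r\partial_\theta^2 . \tag{3}
$$

We study two quantities. The first is the stationary density $g(x)$, normalized to one. It is the density of a reset-free particle that starts at $x=0$ with uniform orientation and is observed after an exponential time of mean $1/\mu$. The second is the probability $u(x,\theta)$ of reaching the line $x=0$ from $x>0$ before the next reset. It obeys

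$$
Lu=\mu u , \tag{4}
$$

and we write $\bar u(x)$ for its average over $\theta$.

Both will be expressed through the top eigenvalue $\Lambda(q)$ of the periodic problem

$$
D_rf_q''-qv_0\cos\psi\,f_q=\Lambda(q)f_q . \tag{5}
$$

The eigenfunction $f_q(\psi)$ is positive and even, and we normalize it to unit mean. In terms of the lowest Mathieu characteristic value $a_0$ [1,2],

$$
\Lambda(q)=-\frac{D_r}{4}\,a_0\!\left(\frac{2qv_0}{D_r}\right). \tag{6}
$$

The function $\Lambda$ is analytic, even and convex, with $\Lambda(0)=0$. Its derivative is the average of $-v_0\cos\psi$ with weight $f_q^2$.

We call the particle *athermal* if $D_t=0$, and *passive* if $v_0=0$ and $D_t=D_p$. We also write

$$
\ell=\frac{v_0}{D_r},\qquad D_0=\frac{v_0^2}{2D_r},\qquad D_a=\frac{v_0^2}{2(D_r+\mu)} .
$$

Here $D_a$ is the active diffusivity of Ref. [8].

## 3 Uniform magnetic field

In a uniform field, an athermal particle is a field-free ABP in the variables $s$ and $\psi=\theta-\phi$. Let $G(s)$ be its stationary density. Expanding in angular harmonics gives the Fourier transform as a continued fraction,

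$$
\hat G(p)=\cfrac{\mu}{\mu+\cfrac{p^2v_0^2/2}{\mu+D_r+\cfrac{p^2v_0^2/4}{\mu+4D_r+\cfrac{p^2v_0^2/4}{\mu+9D_r+\cdots}}}} . \tag{7}
$$

Truncation after $\mu+D_r$ reproduces the gradient expansion.

Define $q_a>0$ by $\Lambda(q_a)=\mu$, and set $f=f_{q_a}$. Then $e^{-\mu t-q_as}f(\psi)$ is a martingale that is bounded until the target is hit. Stopping it there shows that the uniform-field hitting probability $\bar u_0$ satisfies

$$
\frac{e^{-q_as}}{\max f}\le\bar u_0(s)\le\frac{e^{-q_as}}{\min f}. \tag{8}
$$

We will need to compare $D_*=\mu/q_a^2$ with $D_a$ and $D_0$. Write $f=\sum_n(-1)^nm_ne^{in\psi}$, with $m_0=1$ and $m_{-n}=m_n$. Equation (5) becomes

$$
(\mu+n^2D_r)\,m_n=\tfrac12q_av_0\,(m_{n-1}+m_{n+1}). \tag{9}
$$

The couplings are positive and $f$ is the top eigenvector, so every $m_n$ is positive. The $m_n$ also decrease with $n\ge0$. Indeed, by Eq. (9) their second difference changes sign at most once, from negative to positive, while $m_1<m_0$ and $m_n\to0$.

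For $n=0$, Eq. (9) gives $\mu=q_av_0m_1$. For $n=1$ it then gives $D_*=D_a(1+m_2)$. For $n=2$, together with $m_3<m_1$, it gives $m_2<\mu/(\mu+4D_r)$. Hence, for all parameter values,

$$
D_a<D_*<D_a\left(1+\frac{\mu}{\mu+4D_r}\right)<D_0 . \tag{10}
$$

The gap between $D_a$ and $D_*$ is due to the nematic moment $m_2$, which the gradient expansion discards.

## 4 Inhomogeneous magnetic field

In a general field, an athermal particle obeys

$$
ds=v_0\cos\psi\,dt,\qquad d\psi=-v_0k(s)\cos\psi\,dt+\sqrt{2D_r}\,dB \tag{11}
$$

between resets, where $B$ is a standard Brownian motion. The field enters only through a torque. Reversing $\psi$ reverses the effect of this torque but leaves the velocity unchanged, so its influence on the position cancels at first order. Appendix A turns this observation into our first result.

*Let $D_t=0$, let $\varepsilon=\ell\sup|k|$ be finite, and let the initial orientation be uniform. Consider any event determined by the trajectory $s(t)$ up to the next reset. Its probability differs from that for a field-free ABP by at most*

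$$
\delta=\varepsilon^2\sqrt{D_r/\mu}. \tag{12}
$$

In particular,

$$
\int\left|g(x)-\sqrt{1+\kappa^2(x)}\;G\big(s(x)\big)\right|dx\le2\delta,\qquad|\bar u-\bar u_0|\le\delta . \tag{13}
$$

The field need not be monotone, and $\mu/D_r$ is arbitrary. The bound is small at short persistence. It is also small at any given persistence in a strong field, because $k$ carries the factor $(1+\kappa^2)^{-3/2}$.

Consider the short-persistence limit $D_r\to\infty$ at fixed $D_0$, $\mu$ and field. Then $\delta=O(D_r^{-1/2})$, and Eq. (7) tends to $\mu/(\mu+D_0p^2)$. The stationary law therefore converges weakly to

$$
g_0(x)=\frac{\alpha_0}{2}\sqrt{1+\kappa^2(x)}\;e^{-\alpha_0|s(x)|},\qquad\alpha_0=\sqrt{\mu/D_0}. \tag{14}
$$

For $x>0$ we have $d\ln g_0/ds=b-\alpha_0$. If $|\kappa|$ increases somewhere on $x>0$, then $g_0$ is non-monotonic there precisely when

$$
\mu<D_0\Big(\sup_{x>0}b\Big)^2 . \tag{15}
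$$

Monotonicity survives weak limits, so under condition (15) the exact density is also non-monotonic once $D_r$ is large enough.

The profile of Ref. [8] has a square-root cusp at the origin, where $k$ is unbounded. Equation (12) applies to its regularization $\kappa^2=Ke^{\lambda|x|}-1$ for any $K>1$. As $K\to1$, Eq. (15) becomes their threshold $\mu<\lambda^2v_0^2/(8D_r)$.

Our second result needs no small parameter, allows the cusp and includes thermal noise. Let $q_\pm(s)$ be the positive root of

$$
D_tq^2\pm D_tb(s)\,q+\Lambda(q)=\mu . \tag{16}
$$

The root exists and is unique, because the left side is convex, vanishes at $q=0$ and tends to infinity. Below, $\simeq$ means that the ratio of the two sides tends to one.

*Suppose that $\phi$ and $D_tb$ have finite total variation on $x>0$. Then there are constants $0<A_\pm<\infty$ such that, as $s\to\infty$,*

$$
\int_x^{x_*}\!g\,dx'\simeq A_-\exp\!\left(-\!\int_0^s\!q_-\,ds'\right),\qquad\bar u(x)\simeq A_+\exp\!\left(-\!\int_0^s\!q_+\,ds'\right). \tag{17}
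$$

*If, in addition, each $s$-derivative of $\phi$ and $D_tb$ is bounded at large $s$, then*

$$
g(x)\simeq A_-\,q_-(\infty)\sqrt{1+\kappa^2}\,\exp\!\left(-\!\int_0^s\!q_-\,ds'\right). \tag{18}
$$

The proof is in Appendix B. For an athermal particle $q_\pm=q_a$, and Eq. (17) holds for every monotone field, however steep. All the conditions hold, for any $D_t$, for $\kappa\propto x^n$ with $n$ a positive integer and for the profile of Ref. [8]. The latter has $b=1/(s+2/\lambda)$.

These examples also satisfy $\int b^2ds<\infty$. In that case let $q_0$ solve Eq. (16) with $b=0$, and expand $q_\pm=q_0\mp\nu b+O(b^2)$. Since $\int_0^sb\,ds'=\ln[c(0)/c(x)]$, we obtain

$$
g(x)\simeq C\,(1+\kappa^2)^{(1-\nu)/2}e^{-q_0s},\qquad\nu=\frac{D_tq_0}{2D_tq_0+\Lambda'(q_0)} . \tag{19}
$$

Here and below $C$ denotes a positive constant. The exponent $\nu$ varies continuously from $0$ for an athermal particle to $1/2$ for a passive one. The value $1/2$ agrees with the Bessel-function solution of Ref. [8].

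Next consider a *magnetic wall*, meaning a field that satisfies the conditions above and has $b\to b_\infty>0$. Then $|\kappa|\simeq1/[b_\infty(x_*-x)]$. An example is $\kappa=\tan(b_\infty x)$, for which $b=b_\infty\tanh(b_\infty s)$. Equation (18) gives

$$
g(x)=(x_*-x)^{\,q_-(\infty)/b_\infty-1+o(1)} . \tag{20}
$$

The exponent is negative when $q_-(\infty)<b_\infty$. This happens exactly when the left side of Eq. (16), taken with the minus sign at $q=b=b_\infty$, exceeds $\mu$. At that point the two thermal terms cancel. The density therefore diverges at the wall for $\mu<\mu_c$ and vanishes there for $\mu>\mu_c$, where

$$
\boxed{\;\mu_c=-\frac{D_r}{4}\,a_0\!\left(\frac{2b_\infty v_0}{D_r}\right)\;} \tag{21}
$$

This threshold is exact at every persistence and does not depend on $D_t$. It vanishes for a passive particle. For $\ell b_\infty\ll1$ it reduces to $D_0b_\infty^2$, as in Eq. (15). For $\ell b_\infty\gg1$ it approaches $v_0b_\infty$, so it becomes linear in the activity.

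An infinite field is not needed for the accumulation. Suppose that the field is held constant beyond some $x_1<x_*$. Only trajectories that reach $x_1$ before a reset are altered, and their probability vanishes as $x_1\to x_*$. For $\mu<\mu_c$ the density is thus non-monotonic for every sufficiently high cap.

## 5 Mean first-passage time

We now reset the particle to $x_0>0$ and place the target at $x=0$. Because the orientation survives a reset, successive attempts are correlated and the usual renewal formula is not exact. Its error can be bounded for any field.

Let $\mathcal G(\theta)=\sum_{n\ne0}e^{in\theta}/n^2$, which takes values in $[-\pi^2/6,\pi^2/3]$, and set

$$
H(\theta)=\frac1{2\pi D_r}\int_0^{2\pi}\mathcal G(\theta-\theta')\,u(x_0,\theta')\,d\theta' .
$$

Then $-D_rH''=u(x_0,\theta)-\bar u(x_0)$. By Eq. (4), the generator with resetting maps $u(x,\theta)$ to $\mu u(x_0,\theta)$. It therefore maps the bounded function $u+\mu H$ to the constant $\mu\bar u(x_0)$.

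Dynkin's formula now shows that the MFPT $T$ from orientation $\theta_0$ is finite and obeys

$$
\mu\bar u\,T=1-u(x_0,\theta_0)+\mu\left[\mathbb E H(\theta_{\rm hit})-H(\theta_0)\right],
$$

where $\theta_{\rm hit}$ is the orientation on arrival. Since $u\ge0$, the values of $H/\bar u$ lie in an interval of length $\pi^2/(2D_r)$. Hence

$$
\left|\,T-\frac{1-u(x_0,\theta_0)}{\mu\,\bar u(x_0)}\right|\le\frac{\pi^2}{2D_r}. \tag{22}
$$

Equations (8), (13) and (22) bound the athermal MFPT $T^a$, for uniform initial orientation, at any distance and persistence. In the short-persistence limit $f\to1$, and $q_a\to\alpha_0$ by Eq. (10). Writing $s_0=s(x_0)$, we find for every field with bounded $k$ that

$$
T^a(x_0)\to\frac{e^{\alpha_0s_0}-1}{\mu}. \tag{23}
$$

This is the MFPT of a drift-free Brownian particle in the coordinate $s$ [5]. By Eq. (3), a passive particle with $D_p=D_0$ has the additional drift $-D_0b$. If $|\kappa|$ is non-decreasing and not constant, that drift points toward the target, and the passive MFPT $T^p$ is strictly smaller. The ordering found in Ref. [8] thus holds for every such field, at fixed $x_0$ and sufficiently short persistence.

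The same conclusion holds for the cusped profile. The particle must cross $x=\eta>0$ before it reaches the target, and $k$ is bounded on $x\ge\eta$. Letting $\eta\to0$ shows that the right side of Eq. (23) remains a lower bound in the limit.

At fixed persistence and large distance, Eqs. (17) and (22) give

$$
T(x_0)\simeq\frac1{\mu A_+}\exp\!\left(\int_0^{s_0}\!q_+\,ds\right) \tag{24}
$$

for every initial orientation. Suppose that $b$ has finite total variation and $\int b^2ds<\infty$. Then Eq. (24) reduces to $T\simeq C(1+\kappa^2)^{-\nu/2}e^{q_0s_0}$. Taking the athermal and passive cases in turn, we arrive at

$$
\boxed{\;\frac{T^a}{T^p}\simeq C\left[1+\kappa^2(x_0)\right]^{1/4}\exp\!\left[\left(\sqrt{\frac\mu{D_*}}-\sqrt{\frac\mu{D_p}}\right)s_0\right]\;} \tag{25}
$$

Since $b\to0$, we have $\ln(1+\kappa^2)=o(s_0)$. The exponential therefore decides the outcome unless $D_p=D_*$. For the profile of Ref. [8], $s_0=(2/\lambda)(e^{\lambda x_0/2}-1)$, and there are three cases.

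- If $D_p=D_*$, the ratio grows as $e^{\lambda x_0/4}$. No other value of $D_p$ gives this law.
- If $D_p>D_*$, the ratio diverges doubly exponentially in $x_0$. By Eq. (10), this includes the choice $D_p=D_0$.
- If $D_p<D_*$, the ratio vanishes doubly exponentially. By Eq. (10), this includes the choice $D_p=D_a$ made in Ref. [8].

In the comparison of Ref. [8], the active particle is therefore the faster one at large distance, for all values of $v_0$, $D_r$, $\mu$ and $\lambda$. The limits of short persistence and large distance do not commute.

This does not conflict with the simulations reported there. By Eq. (10), the two rates in the exponent of Eq. (25) differ by less than the fraction $\mu/(8D_r)$. For $\mu\ll D_r$ the exponential factor becomes important only when both search times are extremely long.

## 6 Conclusions

We have analysed a charged ABP under resetting without eliminating its orientation. For any field with bounded $k$, Eq. (13) gives the athermal stationary state at all positions with an explicit error. Equations (17), (18) and (24) give the exact large-distance behaviour at any persistence, including thermal noise. They lead to the threshold (21) and the search law (25). The latter shows that whether activity slows a distant search depends on how the passive reference is chosen, and that $D_*$ is the dividing value.

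Two questions remain open. We have shown that the amplitudes $A_\pm$ are finite and positive, but we have not computed them. For $D_p=D_0$ and increasing fields, we have proved $T^a>T^p$ at short persistence and at large distance, under the conditions stated in Sec. 5. We have not proved it for all distances and persistence lengths at once.

## Appendix A: Averaging over the sign of the angle

Here we prove the bound (12). Take $\psi\in(-\pi,\pi]$ and set $\xi=|\psi|$. By Eq. (11) the path of $s$ is determined by the path of $\xi$, so it suffices to compare the laws of $\xi$.

Let $\mathbb E_0$ denote the average without the torque. Then $\xi$ is a reflected Brownian motion on $[0,\pi]$ and is uniformly distributed at every time. Away from the end points, $d\xi=\sqrt{2D_r}\,d\hat B$ with $d\hat B=\operatorname{sgn}(\psi)\,dB$.

Fix a small $\eta>0$. An *interior interval* begins when $\xi$ enters $[\eta,\pi-\eta]$ and ends when $\xi$ next hits $0$ or $\pi$. There are finitely many such intervals in a finite time. We first apply the torque only during these intervals. Define

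$$
h=\frac{v_0k(s)\cos\xi}{\sqrt{2D_r}}
$$

on them, and $h=0$ otherwise. Then $h^2\le\varepsilon^2D_r/2$.

Let $\sigma_j$ be the sign of $\psi$ on the $j$th interval, and let $N_j=\int h\,d\hat B$ over that interval, cut off at time $t$. By Girsanov's theorem, the path law has density

$$
M_t=\exp\Big(-\sum_j\sigma_jN_j-\tfrac12\int_0^th^2dt'\Big)
$$

with respect to the torque-free law. As $\eta\to0$, $h$ converges boundedly at almost every time, so $M_t$ converges in $L^1$ to the density of the true process. A bound that is uniform in $\eta$ is therefore enough.

Without the torque, the dynamics is symmetric under reflection at both $\psi=0$ and $\psi=\pi$. Given the path of $\xi$, the $\sigma_j$ are thus independent fair signs. Averaging over them gives the density of the law of $\xi$,

$$
\bar M_t=\exp\Big(-\tfrac12\int_0^th^2dt'\Big)\prod_j\cosh N_j . \tag{A1}
$$

Let $n_t$ be the running value of $N_j$ in the current interior interval, and zero outside these intervals. Itô's formula gives

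$$
d\ln\bar M=h\tanh n\;d\hat B-\tfrac12h^2\tanh^2n\;dt .
$$

Write $\langle X\rangle=\mu\int_0^\infty e^{-\mu t}\,\mathbb E_0X_t\,dt$. The relative entropy of the two laws, for paths stopped at the reset, is

$$
\mathcal H=-\langle\ln\bar M\rangle=\frac{\langle h^2\tanh^2n\rangle}{2\mu}\le\frac{\varepsilon^2D_r}{4\mu}\langle n^2\rangle . \tag{A2}
$$

It remains to bound $\langle n^2\rangle$, which is finite by Doob's inequality. Let $\Psi(\xi)=\xi(\pi-\xi)/2$. The process $Y=n^2\Psi(\xi)$ is continuous, because $n$ jumps to zero only where $\Psi=0$. It has no reflection terms, because $n=0$ while $\xi$ is being reflected. Using $\Psi''=-1$, we find

$$
dY=\left[h^2\Psi-D_rn^2+2\sqrt{2D_r}\,nh\Psi'\right]dt+d(\text{martingale}).
$$

Since $Y_0=0$ and $Y\ge0$, the average $\langle\cdot\rangle$ of the bracket equals $\mu\langle Y\rangle\ge0$. Moreover $\langle\Psi\rangle=\langle\Psi'^2\rangle=\pi^2/12<1$. The Cauchy–Schwarz inequality then gives

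$$
\langle n^2\rangle\le\tfrac12\varepsilon^2+2\varepsilon\langle n^2\rangle^{1/2},
$$

so that $\langle n^2\rangle\le5\varepsilon^2$. Hence $\mathcal H\le\tfrac54\varepsilon^4D_r/\mu$. By Pinsker's inequality, the two probabilities of any event differ by at most $\sqrt{\mathcal H/2}\le\delta$.

## Appendix B: Derivation of the large-distance laws

Here we prove Eqs. (17) and (18). They are an analogue, for a partial differential equation, of Levinson's asymptotic theorem [10]. The correction term used below follows the perturbed test function method [11].

**Reduction to one equation.** Let $F(s,\theta)$ be the stationary probability, per unit angle, of lying beyond $s>0$. Integrating Eq. (1) over this region gives

$$
D_tF_{ss}-\left[v_0\cos(\theta-\phi)-D_tb\right]F_s+D_rF_{\theta\theta}=\mu F .
$$

This is an instance of Siegmund duality [12]. After the shift $\theta\to\theta+\pi$ in $F$, both $u$ and $F$ solve

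$$
\mathcal Lw=\mu w,\qquad\mathcal L=D_t\partial_s^2+\left[v_0\cos(\theta-\phi)-\beta\right]\partial_s+D_r\partial_\theta^2, \tag{B1}
$$

with $\beta=D_tb$ and $\beta=-D_tb$, respectively.

Both functions are non-negative and bounded, since $u\le1$ and $F\le1/2\pi$. Neither vanishes identically, because a particle next to the line $x=0$ can reach it and a particle reset to the line can enter $x>0$. Both are non-increasing in $s$. For $u$ this holds because two particles with the same orientation and the same noise cannot cross.

We use three standard facts.

1. *Regularity* [13]. Distributional solutions of Eq. (B1) are smooth and obey interior estimates. For $D_t=0$, Hörmander's condition holds because $\partial_\theta$, the drift and their commutator span both directions.
2. *Strong maximum principle* [14]. A zero of a non-negative solution spreads along the diffusive directions and along the drift. It thus spreads around its circle $s=\text{const}$. It then spreads to all $s$, by diffusion if $D_t>0$, and otherwise because the drift takes both signs on each circle. In particular, $w>0$.
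3. *Comparison.* Let $z$ be bounded, with $(\mathcal L-\mu)z\ge0$ for $s>s_1$ and $z\le0$ at $s=s_1$. Then $z\le0$ for $s>s_1$. To see this, subtract an arbitrarily small multiple of $e^{\gamma s}$, with $\gamma>0$ so small that $(\mathcal L-\mu)e^{\gamma s}<0$. The difference cannot have a positive maximum.

**An approximate solution.** Fix a unit of length. Let $\omega(s)$ be the combined total variation of $\phi$ and $\beta$ on $[s-1,s+1]$. It is integrable and tends to zero.

Let $\tilde\phi$ and $\tilde\beta$ be the convolutions of $\phi$ and $\beta$ with a smooth probability density supported in $[-1,1]$. Then $\phi-\tilde\phi$, $\tilde\phi'$ and $\tilde\phi''$ are $O(\omega)$, and the same holds for $\beta$. Let $\tilde q(s)>0$ solve $D_tq^2+\tilde\beta q+\Lambda(q)=\mu$, and define

$$
W=\exp\Big(-\int_1^s\tilde q\,ds'\Big)\,f_{\tilde q}(\theta-\tilde\phi).
$$

The root is a smooth function of $\tilde\beta$, so $\tilde q-q_\pm=O(\omega)$ is integrable. Equation (17) therefore follows if $w/W$ tends uniformly in $\theta$ to a positive constant.

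By Eq. (5), $(\mathcal L-\mu)W=O(\omega)W$. For any function $\rho$ we can thus write

$$
(\mathcal L-\mu)(W\rho)=W(\mathcal K\rho+r\rho),\qquad r=O(\omega),
$$

where $\mathcal K$ has no zeroth-order term. As $s\to\infty$, its coefficients converge uniformly to those of

$$
\mathcal K_\infty=D_t\partial_s^2+V(\theta)\,\partial_s+D_rf_\infty^{-2}\,\partial_\theta f_\infty^2\partial_\theta .
$$

Here $f_\infty=f_{q_\infty}(\theta-\phi_\infty)$ and $V=v_0\cos(\theta-\phi_\infty)-\beta_\infty-2D_tq_\infty$, and the subscript $\infty$ denotes limiting values.

The average of $V$ with weight $f_\infty^2$ is $-U$, where

$$
U=2D_tq_\infty+\beta_\infty+\Lambda'(q_\infty).
$$

This is the slope at $q_\infty$ of a convex function that rises from $0$ to $\mu$ on $[0,q_\infty]$, so $U>0$. Because $-U-V$ has zero weighted mean, there is a periodic function $\chi$ with

$$
D_rf_\infty^{-2}\,(f_\infty^2\chi')'=-U-V .
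$$

**Upper and lower solutions.** For small $\zeta>0$, define

$$
E(s)=\int_0^\infty\operatorname{sech}\big(\zeta(s-s')\big)\big(|\phi'(s')|+|\beta'(s')|\big)\,ds',\qquad Z=\int_s^\infty\!E\,ds'-E(s)\chi(\theta).
$$

The function $E$ is integrable and tends to zero, so $Z\to0$ uniformly. It also satisfies $|E'|\le\zeta E$, $|E''|\le\zeta^2E$ and $\omega\le E\cosh\zeta$. Direct substitution gives

$$
\mathcal K_\infty Z=UE+O(\zeta E).
$$

The derivatives of $Z$ are $O(E)$. For $\zeta$ small enough and $s$ large enough, we therefore have $\mathcal KZ\ge UE/2$.

Choose a constant $K$ with $|r|\le KUE/4$, and then choose $s_1$ so that also $|KZ|\le1/2$ for $s\ge s_1$. The functions $W^\pm=W(1\mp KZ)$ satisfy

$$
(\mathcal L-\mu)W^+\le0\le(\mathcal L-\mu)W^-\quad(s\ge s_1),\qquad W^\pm/W\to1 . \tag{B2}
$$

Since $w$ is positive and continuous on the circle $s=s_1$, comparison shows that $w/W$ lies between two positive constants for $s\ge s_1$.

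**Existence of the limit.** Let $A=\liminf_{s\to\infty}\min_\theta w/W$, which is finite and positive. Choose $s_n\to\infty$ and $\theta_n\to\theta_*$ along which $w/W\to A$, and set

$$
w_n(s,\theta)=w(s_n+s,\theta)\exp\Big(\int_1^{s_n}\tilde q\,ds'\Big).
$$

These functions are locally bounded, so a subsequence converges weakly to a limit $w_\infty\ge Ae^{-q_\infty s}f_\infty$.

By monotonicity, $\partial_sw_n$ is locally bounded in $L^1$. The drift converges uniformly, so $w_\infty$ solves Eq. (B1) with $\phi_\infty$ and $\beta_\infty$. Hence $w_\infty$ is smooth.

The convergence is in fact locally uniform. Average $w_n$ over $s$ against a smooth bump function. By Eq. (B1) and the $L^1$ bound, this average has a bounded second derivative in $\theta$, so it converges uniformly in $\theta$. By monotonicity, $w_n(s,\theta)$ lies between two such averages, taken just to the right and just to the left of $s$. Shrinking the bumps proves the claim.

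It follows that $w_\infty-Ae^{-q_\infty s}f_\infty$ is a non-negative solution that vanishes at $(0,\theta_*)$. By the strong maximum principle it vanishes identically. Thus $w/W\to A$ uniformly on the circles $s=s_n$.

Comparison with $W^+$, started from these circles, now gives $\limsup_{s\to\infty}\max_\theta w/W\le A$. Therefore $w/W\to A$ uniformly in $\theta$. Averaging over $\theta$ proves Eq. (17).

Finally, suppose that the derivatives of $\phi$ and $\beta$ are bounded at large $s$. The constants in the interior estimates depend only on such bounds and on the spanning condition, which is the same for all $n$. The $w_n$ are then locally bounded in $C^2$, for any sequence $s_n\to\infty$, and so their first derivatives converge too. This gives $-F_s/F\to q_-(\infty)$ uniformly in $\theta$. Since $g=-\sqrt{1+\kappa^2}\int F_s\,d\theta$, Eq. (18) follows.
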